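\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}
\newcommand{\trans}{\pitchfork}
\newcommand{\ov}{\overline}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Dehn filling along subsurfaces]{Dehn filling mapping class groups\\ along subsurfaces}
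\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a Dehn filling theorem for mapping class groups of finite-type surfaces, in which the peripheral subgroups are convex cocompact on arbitrary connected subsurfaces. If a filling is deep enough and the peripheral quotients are hyperbolic, then the filled group is hierarchically hyperbolic. This proves, on every surface, a conjecture of Mangioni and Sisto for all coherent collections of partial pseudo-Anosovs and Dehn twists. We also determine which central extensions of the filled groups are bounded, which solves a problem of Fournier-Facio, Mangioni, and Sisto for these quotients. The main tools are a filling theorem for hierarchically hyperbolic groups that allows commuting kernels, and a method for pushing quasimorphisms to the quotient with uniform defect.
\end{abstract}
\maketitle

\section{Introduction}
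By the Dehn filling theorem of Groves--Manning and Osin \cite{GM,Osin}, a relatively hyperbolic group keeps its negative curvature when one kills deep normal subgroups of its peripheral subgroups. A mapping class group is instead a hierarchically hyperbolic group (HHG), with one layer of negative curvature for each subsurface \cite{MM,HHS2}. This suggests:

\begin{problem}\label{prob}
Can one Dehn fill a mapping class group in any collection of these layers at once, and obtain a HHG?
\end{problem}

The cyclic case is the subject of a conjecture of Mangioni and Sisto \cite[Question 3]{MS1}, \cite[Introduction]{MS2}, which predicts that killing suitable powers of finitely many mapping classes always gives a HHG. A basic obstacle is cohomological. The image of a curve stabiliser is virtually a central extension, and its Euler class has to be bounded. This led Fournier-Facio, Mangioni, and Sisto to ask which quotients of a bounded central extension remain bounded \cite[Problem 1.1]{FMS}.

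Let $S$ be a connected oriented surface of finite type, without boundary and of positive complexity. Let $G$ be any group between its pure and its extended mapping class group. An infinite, finitely generated subgroup $Q\le G$ is \emph{convex cocompact on $Y$} if it is supported on the connected essential subsurface $Y$, and its orbit maps to the curve graph of $Y$ are quasi-isometric embeddings. We allow $Y$ to be $S$ or an annulus. The simplest examples are generated by a partial pseudo-Anosov or by a Dehn twist.

\begin{defn}
A \emph{peripheral family} is a union $\Q$ of finitely many conjugacy classes of such subgroups, in which distinct members with the same support have disjoint limit sets. A \emph{filling} of $\Q$ is a choice of infinite subgroups $\Gamma_Q\le Q$ such that $\Gamma_{gQg^{-1}}=g\Gamma_Qg^{-1}$ for all $g\in G$. The \emph{filled group} is $\ov G=G/\langle\Gamma_Q: Q\in\Q\rangle$. A statement holds for \emph{deep} fillings if, for some finite $F\subset G-\{1\}$, it holds whenever every $\Gamma_Q$ avoids $F$.
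\end{defn}

The supports may be nested, disjoint, or overlapping. Our main result answers Problem~\ref{prob}:

\begin{thm}\label{thm:main}
Let $\Q$ be a peripheral family and let $B\subset G$ be finite. For all deep fillings, $B$ and every $Q/\Gamma_Q$ embed in $\ov G$. If moreover every $Q/\Gamma_Q$ is hyperbolic (possibly finite), then $\ov G$ is a hierarchically hyperbolic group.
\end{thm}

Say that a mapping class has \emph{connected support} if it has a power which is a nontrivial power of a Dehn twist, or which is supported and pseudo-Anosov on a connected subsurface. A collection of such elements is \emph{coherent} if any two of their conjugates with the same support, and the same fixed points in the boundary of its curve graph, have a common nontrivial power. This plays the role of the absence of hidden symmetries in \cite{MS2}. It is automatic for collections of Dehn twists, pseudo-Anosovs of $S$, and partial pseudo-Anosovs with no fractional twisting about their boundary curves.

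\begin{cor}\label{cor:cyclic}
Let $g_1,\dots,g_l\in G$ be a coherent collection of elements with connected support. There exists $M>0$ such that $G/\ncl{g_1^{k_1M},\dots,g_l^{k_lM}}$ is a hierarchically hyperbolic group for all nonzero integers $k_1,\dots,k_l$.
\end{cor}

Coherence cannot be omitted, even when $l=1$ (Remark~\ref{rem:sharp}). For arbitrary elements we kill powers of their Nielsen--Thurston components separately, and get:

\begin{cor}\label{cor:torsion}
For every finite $B\subset G$, there is a hierarchically hyperbolic quotient of $G$ in which $B$ embeds and every element of $B$ has finite order.
\end{cor}

Two extreme cases of Theorem~\ref{thm:main} were known. Behrstock, Hagen, and Sisto treat subgroups supported on all of $S$ \cite[Theorem 6.2]{asdim}; see also \cite{random} for random quotients and \cite{Tao} for pseudo-Anosovs on surfaces with boundary. Behrstock, Hagen, Martin, and Sisto treat the quotient by a common power of all Dehn twists \cite[Theorem 7.1]{BHMS}, and they fill further layers assuming residual finiteness of certain hyperbolic groups. On the five-punctured sphere, the conjecture is proved in \cite{MS2} in the absence of hidden symmetries. Normal closures of powers of partial pseudo-Anosovs are studied in \cite{CMM,CM}, but we know of no earlier proof that such a quotient is a HHG when the support is proper and $S$ has complexity greater than two.

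We also solve \cite[Problem 1.1]{FMS} for all these quotients:

\begin{thm}\label{thm:bounded}
For all deep fillings of a peripheral family, a central extension of $\ov G$ with finitely generated kernel is bounded if and only if its pullbacks to $G$ and to every $Q/\Gamma_Q$ are bounded.
\end{thm}

\begin{rem}
Suppose the groups $Q/\Gamma_Q$ are hyperbolic. Then the last condition is automatic \cite{NR}, and bounded central extensions of $\ov G$ are HHG by \cite[Theorem 1.3]{FMS}. This applies to the quotient central extensions, with base $\ov G$, of the mapping class group of a surface with boundary. These include the groups in \cite[Question 4.1]{FMS}.
\end{rem}

\subsection*{Outline of sections and arguments}
Section~\ref{sec:rot} studies a group $N$ generated by subgroups $\Gamma_v$ which rotate by large amounts, some pairs of which commute. This is the setting of Dahmani's composite rotating families \cite{Dah,DHSfill}, which build on \cite{DGO}. We assume in addition that each $\Gamma_v$ acts trivially in the orthogonal directions. In return, a peak reduction argument describes \emph{all} the efficient lifts of a pair of points of the quotient (Theorem~\ref{thm:rigid}). With this description we make a quasicocycle $N$-invariant in each variable, keeping its defect bounded independently of $N$ (Proposition~\ref{prop:descend}). The formula is an infimum, in the tradition of \cite{EF,NR,Tao}, but no hyperbolic space is available to control it.

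Section~\ref{sec:fill} proves a Dehn filling theorem for HHG (Theorem~\ref{thm:fill}). As in \cite{BHMS,random}, the axioms are checked by lifting configurations from the quotient.

The standard structure on $G$ does not satisfy the hypotheses of that theorem, because the kernels supported away from a curve can generate a group with unbounded orbits in its annular curve graph. In Section~\ref{sec:structure} we show that annular curve graphs can be exchanged for other quasilines, an idea used in lower complexity in \cite{HRSS,Man,MS2}. In Section~\ref{sec:mcg} we build the right quasilines by downward induction on multicurves, and deduce the results above. Since these quasilines depend on the filling, it is essential that their constants do not.

\section{Rotation systems and quasicocycles}\label{sec:rot}
The main results of this section are Theorem~\ref{thm:rigid} and Proposition~\ref{prop:descend}.

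\begin{defn}\label{def:rot}
Let a group $H$ act freely on a set $X$. Let $V$ be an $H$-set of \emph{domains}, with an invariant, symmetric, irreflexive relation $\perp$. Distinct non-orthogonal domains are \emph{transverse}, written $v\trans w$. Suppose that each $v$ is equivariantly assigned a connected graph $\C v$, a map $\pi_v$ from $X$ to its vertices, a nonempty set $P_v\subseteq X$, and an infinite subgroup $\Gamma_v\le H$. Put
\[d_v(x,y)=d_{\C v}(\pi_v(x),\pi_v(y)),\qquad d_v(x,w)=\sup_{p\in P_w}d_v(x,p).\]
This is a \emph{rotation system}, with positive integer constants $E,m,L$, if the following hold for all $x,y\in X$ and $u,v,w\in V$.
\begin{enumerate}[label=(R\arabic*)]
\item If $v\trans w$ then $\min\{d_v(x,w),d_w(x,v)\}\le E$. If $u,w$ are equal or orthogonal, and both are transverse to $v$, then $\diam\pi_v(P_u\cup P_w)\le E$.
\item Only finitely many $v$ satisfy $d_v(x,y)>E$.
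\item There is a \emph{gate} $p\in P_v$ of $y$, meaning that $d_u(p,y)\le E$ whenever $u=v$ or $u\perp v$.
\item $V$ has an $H$-invariant partition into at most $m$ \emph{colours}, each consisting of pairwise transverse domains.
\item $\Gamma_v$ fixes $v$. If $w\perp v$, then $\Gamma_v$ fixes $w$, acts trivially on $\C w$, and commutes with $\Gamma_w$.
\item $d_v(x,\gamma x)\ge L$ for all $\gamma\in\Gamma_v-\{1\}$.
\end{enumerate}
\end{defn}

Fix a rotation system, and set $N=\langle\Gamma_v:v\in V\rangle$ and $R=100E$. We always assume that $L$ is sufficiently large in terms of $E$ and $m$. Passing from $y$ to $\gamma y$, where $\gamma\in\Gamma_v$, is called a \emph{move at $v$}.

\subsection{Bending}
Fix $x\in X$. For $v\trans w$, write $v<w$ if $d_w(x,v)\le E$. By (R1), $v<w$ or $w<v$. Now restrict to the domains with $d_v(x,y)>3E$, for a given $y$. If $v<w$ then $d_w(y,v)>E$, so
\begin{equation}\label{eq:order}
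d_v(y,w)\le E,
\end{equation}
and hence $w\not<v$. If $u<v<w$ then $\diam\pi_v(P_u\cup P_w)>E$, so $u\trans w$. Any $p\in P_u$ has $d_v(p,w)>E$, so $d_w(p,v)\le E$ and $d_w(p,x)\le2E$. By \eqref{eq:order} this excludes $w<u$. Thus $<$ is a partial order on these domains, and incomparable domains are orthogonal.

A \emph{chain} for $(x,y)$ is a finite set of such domains, listed compatibly with $<$. Two listings of one set differ by swaps of adjacent orthogonal terms. By \eqref{eq:order}, a chain read backwards is a chain for $(y,x)$.

\begin{defn}
A \emph{bending} of $(x,y)$ is a chain $v_1,\dots,v_k$, together with elements $\gamma_i\in\Gamma_{v_i}$, such that $d_{v_i}(x,y)\ge20E$ and $d_{v_i}(x,\gamma_iy)\ge20E$. Put $g_i=\gamma_1\cdots\gamma_i$ and $y_i=\gamma_i\cdots\gamma_ky$, with $y_{k+1}=y$. The \emph{result} of the bending is $y'=g_ky$. Its \emph{inverse} is the sequence of pairs
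\[v_i'=g_{i-1}v_i,\qquad\gamma_i'=g_{i-1}\gamma_i^{-1}g_{i-1}^{-1}.\]
\end{defn}

Subsequences of bendings are bendings. The pairs $(v_i,\gamma_i^{-1})$, read backwards, form a bending of $(y,x)$. Since $\gamma_1'\cdots\gamma_i'=g_i^{-1}$, taking inverses is an involution. By (R5), relisting the chain changes neither the result nor the set of pairs in the inverse.

\begin{lemma}\label{lem:bend}
Every bending of $(x,y)$ has the following properties.
\begin{enumerate}
\item If $u\notin\{v_j\}$, and $d_{v_j}(x,u)\le10E$ whenever $v_j\trans u$, then $d_u(y,y')\le2E$. In particular $d_{v_i}(y,y_{i+1})\le2E$.
\item $|d_{v_i'}(x,y')-d_{v_i}(x,\gamma_iy)|\le4E$ and $|d_{v_i'}(x,\gamma_i'y')-d_{v_i}(x,y)|\le4E$.
\item $v_1',\dots,v_k'$ is a chain for $(x,y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We induct on $k$. The second assertion is the first one for the shorter chain $v_{i+1},\dots,v_k$, so we may use it. Let $j$ be least with $v_j\trans u$; if there is none, (R5) concludes. Then $\pi_u(y')=\pi_u(y_j)$. Both $y$ and $y_j$ are at least $18E$ from $x$ in $\C v_j$, and so more than $E$ from $P_u$. By (R1), both are within $E$ of $P_{v_j}$ in $\C u$.

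(2) Translate by $g_{i-1}^{-1}$. The claims follow from $d_{v_i}(y,y_{i+1})\le2E$ and $d_{v_i}(x,g_{i-1}^{-1}x)\le2E$, the latter being (1) for the backwards bending.

(3) Let $i<j$. By (R6), at most one $\eta\in\Gamma_{v_j}$ has $d_{v_j}(x,\eta y)<20E$. So we can replace $\gamma_j$ by a different element and get a bending, with result $y''$. Then $d_{v_j'}(y',y'')\ge L$, while $d_{v_i'}(y',y'')\le4E$ by (1). Thus $v_i'\ne v_j'$. By (2), $y'$ and $y''$ are at least $16E$ from $x$ in $\C v_i'$. If $v_j'<v_i'$, then (R1) would give $d_{v_j'}(y',y'')\le2E$, which is false.
\end{proof}

\begin{defn}
A pair $(x,y)$ is \emph{$r$-reduced} if $d_v(x,\gamma y)\ge r$ for all $v\in V$ and $\gamma\in\Gamma_v-\{1\}$. This is symmetric in $x$ and $y$. \emph{Reduced} means $R$-reduced; when $x$ is fixed, we also say that $y$ is reduced. In that case, any chain with all $d_{v_i}(x,y)\ge50E$, with any elements $\gamma_i\in\Gamma_{v_i}$, is a bending. Let $B_x(y)$ be the set of results of these bendings.
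\end{defn}

\begin{lemma}\label{lem:closure}
If $(x,y)$ is reduced, $y'\in B_x(y)$, and $d_u(x,y')\ge54E$, then $\Gamma_uy'\subseteq B_x(y)$. Moreover, ``$y'\in B_x(y)$'' is an equivalence relation on reduced points.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bend}, the inverse of the bending giving $y'$ is a bending of $(x,y')$ with result $y$. Insert $(u,1)$ in it if $u$ is absent, relist, and invert again. We recover the original bending, with at most one new domain, in which the distance from $x$ to $y$ is at least $50E$. So we may assume that $u=v_j'$ for some $j$. Then $\Gamma_uy'=g_{j-1}\Gamma_{v_j}y_{j+1}\subseteq B_x(y)$.

For the second statement, discard all trivial $\gamma_i$. If $y$ and $y'\in B_x(y)$ are both reduced, Lemma~\ref{lem:bend}(2) gives $d_{v_i'}(x,y')\ge96E$ and $d_{v_i}(x,y)\ge96E$. The first inequality proves symmetry. The second shows that the move from $y_{i+1}$ to $y_i$ is made at a domain where $d_{v_i}(x,y_{i+1})\ge94E$. So if $y\in B_x(z)$ with $z$ reduced, then $y'\in B_x(z)$ by the first statement.
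\end{proof}

\subsection{A height function}
We use the perturbation of projections due to Bestvina, Bromberg, Fujiwara, and Sisto.

\begin{lemma}\label{lem:stable}
There are equivariant nonempty vertex sets $\pi_v'(x)$, in the $3E$-ball around $\pi_v(x)$, with the following property. For all $x,y,z$, at most $m$ domains satisfy $d_v(x,y)>40E$, $d_v(x,z)>40E$, and $\pi_v'(y)\ne\pi_v'(z)$.
\end{lemma}
\begin{proof}
Take the spaces $\C v$ of one colour, with $\pi_v(w)=\pi_v(P_w)$, and add the points of $X$ as one-point spaces. By (R1) and (R2), the projection axioms of \cite{BBF} hold with constant $\theta=3E$. By \cite[Theorem 4.1 and Lemma 4.13]{BBFS}, the projections can be equivariantly replaced by sets $\pi'$ in their $\theta$-neighbourhoods, so that $\diam(\pi'_w(v)\cup\pi'_w(y))>11\theta$ implies $\pi'_v(y)=\pi'_v(w)$. Do this for one colour in each $H$-orbit, and translate. If $v<w$ have the same colour and satisfy the two inequalities, then $\pi_v'(y)=\pi_v'(w)=\pi_v'(z)$. So each colour contains at most one exception.
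\end{proof}

For $\kappa\in\mathbb N\cup\{\infty\}$, define
\[\ell_v(x,y)=\max\{0,\diam(\pi_v'(x)\cup\pi_v'(y))-100E\},\qquad \Lambda^\kappa=\sum_{v\in V}\min\{\ell_v,\kappa\}.\]
Then $d_v-106E\le\ell_v\le d_v$, and $\ell_v=0$ where $d_v\le94E$. The function $\Lambda^\kappa$ is symmetric, $H$-invariant, and takes values in $\mathbb N$.

\begin{lemma}\label{lem:move}
There is $C=C(E,m)\in\mathbb N$ such that, for every $\kappa$, every chain $(v_i)_{i=1}^k$ for $(x,y)$ with $k\le2$, and all $\gamma_i\in\Gamma_{v_i}$,
\[\Lambda^\kappa(x,\gamma_1\cdots\gamma_ky)-\Lambda^\kappa(x,y)\le C+\sum_i\big(\min\{d_{v_i}(x,\gamma_iy),\kappa\}-\min\{d_{v_i}(x,y),\kappa\}\big).\]
\end{lemma}
\begin{proof}
All errors $O(1)$ depend only on $E$ and $m$. First, we claim that
\[\Lambda^\kappa(x,z)\le\Lambda^\kappa(x,y)+\Lambda^\kappa(y,z)+O(1),\]
even if the sums are restricted to a subset of $V$. Indeed, if $\ell_v(x,z)>0$, then $d_v(x,y)$ or $d_v(y,z)$ exceeds $40E$. So, with at most $2m$ exceptions, $\ell_v(x,z)$ equals $\ell_v(x,y)$ or $\ell_v(y,z)$. Each exception costs at most $212E$.

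Next, suppose $d_v(x,y)>2E$, and let $p\in P_v$ be a gate of $y$. By (R1) and (R3), every $u$ satisfies $d_u(x,p)\le E$ or $d_u(p,y)\le E$. So $\ell_u(x,p)+\ell_u(p,y)\le\ell_u(x,y)$ with at most $2m$ exceptions, each costing at most $107E$, and one summand on the left is always zero. Hence $\Lambda^\kappa(x,y)\ge\Lambda^\kappa(x,p)+\Lambda^\kappa(p,y)-O(1)$. With the first claim, this gives
\begin{equation}\label{eq:cut}
\Lambda^\kappa(x,gy)-\Lambda^\kappa(x,y)\le\Lambda^\kappa(x,gp)-\Lambda^\kappa(x,p)+O(1)\qquad(g\in H).
\end{equation}
If $g\in\Gamma_v$ then $\ell_u(p,gp)=0$ for all $u\ne v$. The first claim for $V-\{v\}$ now proves the case $k=1$, assuming only $d_v(x,y)>2E$.

For $k=2$, use \eqref{eq:cut} with $v=v_2$ and $g=\gamma_1\gamma_2$. Then apply the case $k=1$ to $p$ and to $\gamma_2p$. We have $d_{v_1}(\gamma_2p,y)\le E$, by \eqref{eq:order} if $v_1<v_2$ and by (R3) and (R5) otherwise, so the inequality follows.
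\end{proof}

\subsection{Reduced pairs}
Set $\kappa_0=R+C+3$ and $\Lambda=\Lambda^{\kappa_0}$, and fix $x$. A point $y$ which is not reduced admits a \emph{drop}, that is, a move to $\gamma y$ with $\gamma\in\Gamma_v-\{1\}$ and $d_v(x,\gamma y)<R$. Here $d_v(x,y)\ge L-R$, so a drop lowers $\Lambda(x,\cdot)$ by at least $3$. Repeated drops therefore lead to a reduced point.

\begin{thm}\label{thm:rigid}
If $(x,y)$ and $(x,y')$ are reduced and $y'\in Ny$, then $y'\in B_x(y)$.
\end{thm}
\begin{proof}
Choose one drop at each non-reduced point, and let $\mathrm{red}(y)$ be the reduced point reached from $y$ by these drops. It suffices to show that $\mathrm{red}(y)$ and $\mathrm{red}(\eta y)$ are equivalent in the sense of Lemma~\ref{lem:closure}, for all $y\in X$, $w\in V$, and $\eta\in\Gamma_w-\{1\}$. We induct on the pair $\{\Lambda(x,y),\Lambda(x,\eta y)\}$, comparing larger entries first. By symmetry, assume $d_w(x,y)\ge L/2$.

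If $y$ is reduced then $\eta y\in B_x(y)$. Drops preserve $B_x(y)$ by Lemma~\ref{lem:closure}, so $\mathrm{red}(\eta y)\in B_x(y)$.

Otherwise, let $\gamma\in\Gamma_v$ give the chosen drop at $y$, so that $\mathrm{red}(y)=\mathrm{red}(\gamma y)$. If $v=w$, apply induction to $\{\gamma y,\eta y\}$. If not, list $v,w$ as a chain, let $\zeta_1,\zeta_2$ be $\gamma,\eta$ in the corresponding order, and set $z=\zeta_1\zeta_2y$. Then $z$ is one move away from both $\gamma y$ and $\eta y$. By Lemma~\ref{lem:move}, $\Lambda(x,z)\le\Lambda(x,y)+C+R-\kappa_0<\Lambda(x,y)$. So induction applies to $\{\gamma y,z\}$ and $\{z,\eta y\}$.
\end{proof}

Call a move of $z$ at $v$ \emph{admissible} if $d_v(x,z)>E$. Dropping, and then performing a bending one term at a time starting from the last, we obtain:

\begin{cor}\label{cor:adm}
From any point $y$, every reduced point of $Ny$ can be reached by admissible moves.
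\end{cor}

\begin{lemma}\label{lem:extend}
For all $k$ and $r\ge R$ there is $r'=r'(k,r,E,m)\ge r$ such that the following holds when $L\ge r'$. If $x_1,\dots,x_k$ are pairwise $r'$-reduced, then every $N$-orbit contains a point $p$ such that all pairs $(x_i,p)$ are $r$-reduced.
\end{lemma}
\begin{proof}
Let $\kappa=r+kC+1$ and $r'=\kappa+r$. Choose $p$ in the orbit minimising $\sum_i\Lambda^\kappa(x_i,p)$. Suppose $d_v(x_j,\gamma p)<r$ with $\gamma\in\Gamma_v-\{1\}$. Then $d_v(x_i,p)\ge d_v(x_i,\gamma^{-1}x_j)-r\ge\kappa$ for every $i$. By Lemma~\ref{lem:move}, replacing $p$ by $\gamma p$ lowers the sum, a contradiction.
\end{proof}

\subsection{Pushing quasicocycles to the quotient}
A \emph{quasicocycle} on a set is an antisymmetric real function $\phi$ of two variables whose \emph{defect} $\sup|\phi(x,y)+\phi(y,z)+\phi(z,x)|$ is finite. Invariance refers to the diagonal action. If $g$ preserves $\phi$, then $\phi(x,gx)$ is independent of $x$ up to twice the defect.

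\begin{prop}\label{prop:descend}
Let $\phi$ be an $N$-invariant quasicocycle on $X$, of defect at most $D$, such that $|\phi(x,\gamma x)|\le D$ for all $x$ and all $\gamma\in\bigcup_v\Gamma_v$. There is a quasicocycle $\Phi$, with defect bounded in terms of $E,m,D$, such that:
\begin{enumerate}
\item $\Phi(nx,n'y)=\Phi(x,y)$ for all $n,n'\in N$. Every $h\in H$ which preserves (resp.\ negates) $\phi$ does the same to $\Phi$.
\item $\Phi(x,y)=\phi(x,y)$ if $d_v(x,y)\le E$ for all $v$.
\item Suppose that $K\le N$ preserves $O\subseteq X$, that $\Gamma_v\le K$ whenever $\diam\pi_v(O)>E$, and that $|\phi(y,ky)|\le D$ for all $y\in O$ and $k\in K$. Then $|\Phi-\phi|\le2D$ on $O\times O$.
\end{enumerate}
The required lower bound on $L$ does not depend on $D$.
\end{prop}
\begin{proof}
Rescale so that $D=1$, and define
\[F=\Lambda-\phi,\qquad\ov F(x,y)=\inf_{n\in N}F(x,ny),\qquad\Phi(x,y)=\tfrac12\big(\ov F(y,x)-\ov F(x,y)\big).\]
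A move changes $\phi(x,\cdot)$ by at most $2$, so drops lower both $F(x,\cdot)$ and $F(\cdot,x)$. Thus both infima can be taken over reduced points. If $y$ is reduced, they can be taken over $B_x(y)$, by Theorem~\ref{thm:rigid}. By (R2), $\phi(x,\cdot)$ is bounded on $B_x(y)$, so $\ov F$ is finite.

Item (1) is immediate. In (2), $y$ is the only reduced point of its orbit, by Corollary~\ref{cor:adm}. In (3), the same corollary puts all reduced points of $Ny$ in $Ky$. So $\ov F(x,y)$ and $\ov F(y,x)$ are within $2$ of $\inf_{k\in K}\Lambda(x,ky)\mp\phi(x,y)$, respectively.

It remains to bound the defect. By symmetry, it is enough to prove
\begin{equation}\label{eq:defect}
\ov F(x,z)+\ov F(z,y)+\ov F(y,x)\le\ov F(x,y)+\ov F(y,z)+\ov F(z,x)+O(1).
\end{equation}
By Lemma~\ref{lem:extend}, we may assume that $x,y,z$ are pairwise reduced.

\medskip\noindent\textbf{Step 1: the legs of the triangle.}
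Call $v$ \emph{central} if the three points are pairwise more than $2E$ apart in $\C v$. Two central domains $v,w$ cannot be transverse: otherwise two of the points would be more than $E$ from $P_w$ in $\C v$, hence $2E$-close in $\C w$. So there are at most $m$ central domains. Let
\[V_x=\{v: d_v(y,z)\le2E,\ d_v(x,y)>10E,\ d_v(x,z)>10E\},\]
and define $V_y,V_z$ similarly. If $v\in V_x$ and $w\in V_y$ are transverse, then one of $x,z$ is more than $E$ from $P_w$ in $\C v$. Therefore
\begin{equation}\label{eq:legs}
d_w(x,v)\le3E\quad\text{and}\quad d_w(z,v)\le3E.
\end{equation}

Choose a bending whose result $y'\in B_x(y)$ satisfies $F(x,y')\le\ov F(x,y)+1$. Deleting one central term is a move at the corresponding $v_i'$, and raises $F$ by at most $\kappa_0+C+2$. So, at a bounded cost, we may assume that the chain lies in $V_x\cup V_y$. By \eqref{eq:order} and \eqref{eq:legs}, it can be listed with $V_x$ first. Write $y'=aby$ accordingly, and put $x_1=a^{-1}x$ and $y_2=by$. Then $x_1$ results from bending $(y,x)$ along $V_x$, and $y_2$ from bending $(x,y)$ along $V_y$. Repeat this for the other two sides. The right side of \eqref{eq:defect} is then, up to bounded error,
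\begin{equation}\label{eq:fwd}
F(x_1,y_2)+F(y_1,z_2)+F(z_1,x_2),
\end{equation}
while the left side is at most
\begin{equation}\label{eq:bwd}
F(x_1,z_2)+F(z_1,y_2)+F(y_1,x_2).
\end{equation}

\medskip\noindent\textbf{Step 2: different legs do not interact.}
Let $\Omega_x=\{y,y_1,y_2,z,z_1,z_2\}$, and define $\Omega_y,\Omega_z$ similarly. For $v\in V_x$, \eqref{eq:legs} and Lemma~\ref{lem:bend}(1) give $\diam\pi_v(\Omega_x)\le6E$.

Suppose now that $\diam\pi_u(\Omega_x)>6E$, so that $u\notin V_x$. For each $v\in V_x$ transverse to $u$, some point of $\Omega_x$ is within $E$ of $P_u$ in $\C v$. Thus $d_v(y,u),d_v(z,u)\le7E$, and Lemma~\ref{lem:bend}(1) gives $d_u(x,x_i)\le2E$ for $i=1,2$. Consequently, if all three sets $\Omega$ have diameter greater than $6E$ in $\C u$, then $u$ is central.

\medskip\noindent\textbf{Step 3: comparison.}
The $\phi$-terms of \eqref{eq:fwd} and \eqref{eq:bwd} differ by at most $6$, since the two sums have the same initial points and the same terminal points. For the $\Lambda$-terms, consider the domains with $\diam\pi_u(\Omega_x)\le6E$. They satisfy $\ell_u(y_1,z_2)=\ell_u(z_1,y_2)=0$. By Lemma~\ref{lem:stable}, all but $2m$ of them also satisfy $\ell_u(x_1,y_2)=\ell_u(x_1,z_2)$ and $\ell_u(z_1,x_2)=\ell_u(y_1,x_2)$. The same applies to $\Omega_y$ and $\Omega_z$. So at most $7m$ domains contribute differently to the two sums, each by at most $3\kappa_0$. This proves \eqref{eq:defect}.
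\end{proof}

To arrange the hypothesis on $\phi(x,\gamma x)$, we use a variant of the extension procedure of Hull and Osin \cite{HO}.

\begin{lemma}\label{lem:psi}
Let $(s_v)$ be an $N$-invariant family of quasicocycles on the vertex sets of the $\C v$, with defects at most $D$ and with $|s_v(a,b)|\le D\,d(a,b)$. There is a quasicocycle $\psi$ on $X$ such that:
\begin{enumerate}
\item its defect, and $|\psi(x,\gamma x)-s_v(a,\gamma a)|$ for $\gamma\in\Gamma_v$, are bounded in terms of $E,m,D$;
\item $\psi(x,y)=0$ if $d_v(x,y)\le E$ for all $v$ with $s_v\ne0$;
\item every $h\in H$ which preserves (resp.\ negates) $(s_v)$ does the same to $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\ell_v(x,y)>0$, let $\psi_v(x,y)$ be the mean of the supremum and the infimum of $s_v$ on $\pi_v'(x)\times\pi_v'(y)$. Otherwise let $\psi_v(x,y)=0$. Then $\psi=\sum\psi_v$ satisfies (2) and (3). Each $\psi_v$ is boundedly close to the pullback of $s_v$, so has bounded defect. Given three points, Lemma~\ref{lem:stable} shows that, for all but $3m$ domains, either $\ell_v$ vanishes on all three pairs or two of the points have the same $\pi_v'$. Such domains contribute nothing to the defect. Finally, to estimate $\psi(x,\gamma x)$ we may take $x\in P_v$, and then only $\psi_v$ contributes.
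\end{proof}

\section{Dehn filling hierarchically hyperbolic groups}\label{sec:fill}
We use the axioms of a hierarchically hyperbolic space (HHS) and group as listed in \cite[Definitions 3.1 and 3.2]{FMS}, and write $\pnest$ for proper nesting. In this section $G$ is any finitely generated group with a word metric. Coordinate spaces are graphs, and projections are single-valued. The \emph{constants} of a structure $\fS$ are its hierarchy constant $\delta\in\mathbb N$ and its uniqueness function.

The \emph{product region} $P_U$ consists of the points which project within $\delta'$ of $\rho^U_W$ whenever $U\trans W$ or $U\pnest W$. We fix $\delta'\ge\delta$ large in terms of the constants. Then $P_U\cap P_W\ne\emptyset$ unless $U\trans W$, and each $x$ has a \emph{gate} $p\in P_U$, with $d_W(x,p)$ uniformly bounded whenever $W\nest U$ or $W\perp U$ \cite[Section 5]{HHS2}.

We take $E\ge2\delta$ to exceed this bound, and to be so large that (R1) holds for all domains. Large links and finite complexity give (R2). So any set of $\nest$-minimal domains satisfies (R1)--(R3), as soon as $E$ is large in terms of the constants.

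\begin{thm}\label{thm:fill}
Let $(G,\fS)$ be a HHG, and let $E$ be as above. Let $V$ be an invariant set of $\nest$-minimal domains, with subgroups $\Gamma_v$ forming a rotation system on $X=H=G$. Assume that, for every $v\in V$:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\Gamma_v$ fixes every domain $U$ not transverse to $v$, and acts trivially on $\C U$ if $U\perp v$;
\item if $v\pnest W$, $x,y\in P_W$, and $d_v(x,y)>E$, then some geodesic from $\pi_W(x)$ to $\pi_W(y)$ contains a point fixed by $\Gamma_v$;
\item $\C v/\Gamma_v$ is hyperbolic.
\end{enumerate}
If $L$ is large enough in terms of $E$ and $m$, then $G/N$ is a HHG, with domains $\fS/N$.
\end{thm}

The next lemma does not use (F3). Let $N_U$ be generated by the $\Gamma_v$ with $v$ not transverse to $U$. Say that $x$ \emph{faces} $U$ if $d_v(p,\gamma x)\ge R$ for all $p\in P_U$, all $v\trans U$, and all $\gamma\in\Gamma_v-\{1\}$. This condition is $N_U$-invariant. If $(p,x)$ is $2R$-reduced for some $p\in P_U$, then $x$ and its neighbours in $G$ face $U$.

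\begin{lemma}\label{lem:lift}
Let $U\in\fS$ and $n\in N$.
\begin{enumerate}
\item If $x\in P_U$, $y\in P_{nU}$, and $(x,y)$ is reduced, then $n\in N_U$. In particular $N\cap\Stab(U)=N_U$.
\item If $x$ and $nx$ face $U$, their images in $\C U/N_U$ are within $2E$.
\item If $U\notin V$ and $(x,y)$ is $2R$-reduced, the images of $x,y$ in $\C U/N_U$ are at distance at least $d_U(x,y)-4E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $x,z\in P_U$, admissible moves of $z$ are made at domains not transverse to $U$. So they are given by elements of $N_U$, and they stay in $P_U$. Apply Corollary~\ref{cor:adm} to $n^{-1}y$, and use that the action is free. For the last assertion, take $y=x$.

(2) Fix $p\in P_U$. Relative to $p$, drops of a point facing $U$ are given by elements of $N_U$. So we may assume that $(p,x)$ and $(p,nx)$ are reduced. By Theorem~\ref{thm:rigid}, $nx=\gamma_1\cdots\gamma_kx$ for some bending of $(p,x)$. If no $v_j$ is transverse to $U$, we are done. Otherwise take the first such $j$, so that $x_j=\gamma_j\cdots\gamma_kx$ lies in $N_Unx$. Both $x$ and $x_j$ are at least $18E$ from $p$ in $\C v_j$. Hence both are within $E$ of $P_{v_j}$ in $\C U$.

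(3) The gates $x',y'\in P_U$ form a reduced pair; for $v\trans U$, this uses $d_v(x',y')\le E$ and (R6). Given $k\in N_U$, we can pass from $ky'$ to $y'$ by moves which are admissible relative to $x'$, and which stay in $P_U$. By (F1) and (F2), none of them increases $d_U(x',\cdot)$. So $d_U(x',y')\le d_U(x',ky')$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
Bars denote $N$-orbits. Two orbits of domains are nested (resp.\ orthogonal) if some representatives are. Let
\[\C\ov U=\Big(\bigsqcup_{U\in\ov U}\C U\Big)\Big/N\cong\C U/N_U.\]
Let $\pi_{\ov U}(\ov x)$ be the image of the representatives of $\ov x$ that face $U$. This set is nonempty by Lemma~\ref{lem:extend}, and has diameter at most $2E$. Where it is required, let $\rho^{\ov U}_{\ov W}$ be the projection to $\C\ov W$ of the image of $P_U$. All of this is $G/N$-equivariant, and there are finitely many orbits of domains.

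\medskip\noindent\textbf{Step 1: lifting configurations.}
Let $k=\delta+5$. By Lemma~\ref{lem:extend}, there are $R_1\ge\dots\ge R_k=2R$ such that any $j<k$ pairwise $R_j$-reduced points can be extended to $j+1$ pairwise $R_{j+1}$-reduced points, using any prescribed orbit. We assume $L\ge R_1$. Given at most $k-1$ points and domains of the quotient, we lift them one at a time in this way. To lift a domain means to lift a point of its product region, together with the corresponding representative. Such \emph{good lifts} have three properties.

First, every lifted point faces every lifted domain. So its projection in the quotient contains the image of its projection upstairs.

Second, if $\ov U\nest\ov W$ (resp.\ $\ov U\perp\ov W$), then the lifts satisfy $U\nest W$ (resp.\ $U\perp W$). Indeed, take representatives $U',W'$ in this relation, and $q\in P_{U'}\cap P_{W'}$. Add a translate $nq$ to the configuration. Lemma~\ref{lem:lift}(1) gives $nU'=U$ and $nW'=W$.

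Third, $\rho^{\ov U}_{\ov W}$ lies uniformly close to the image of $\rho^U_W$. Indeed, any point in the image of $P_U$ can be added to the configuration. Its lift faces $W$, and lies in $P_U$ by Lemma~\ref{lem:lift}(1).

\medskip\noindent\textbf{Step 2: the axioms.}
\begin{itemize}[leftmargin=*]
\item\textbf{Hyperbolicity.} For $U\in V$ this is (F3). Otherwise, take good lifts of four points of $P_U$, leaving the first unchanged. They differ from the original points by elements of $N_U$. By Lemma~\ref{lem:lift}(3), the four-point inequality descends to the graph $\C\ov U$, in which the image of $P_U$ is coarsely dense.
\item\textbf{Projections.} They are coarsely onto because points of $P_U$ face $U$. They are coarsely Lipschitz because the neighbours of a good lift face $U$.
\item\textbf{Nesting, complexity, orthogonality, transversality, consistency.} Chains of nested domains lift by translation. Every other requirement concerns at most three objects and asks only for upper bounds on distances, so it descends from good lifts. Note that $U\pnest W$ implies $\ov U\ne\ov W$, by Lemma~\ref{lem:lift}(1).
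\item\textbf{Containers.} Fix good lifts $U\nest W$. Any domain nested in $\ov W$ and orthogonal to $\ov U$ has a lift nested in $W$ and orthogonal to $U$. So the image of the container of $U$ in $W$ is a container.
\item\textbf{Bounded geodesic image.} Take good lifts $x,y$ and $U\pnest W$. If $d_{\ov U}(\ov x,\ov y)$ is large, so is $d_U(x,y)$, and a geodesic from $\pi_W(x)$ to $\pi_W(y)$ passes near $\rho^U_W$. Its image is a $(1,4E)$-quasigeodesic by Lemma~\ref{lem:lift}(3). The Morse lemma concludes.
\item\textbf{Large links.} Take good lifts $x,y,W$, and let $W_i\pnest W$ be given by the axiom upstairs. Their number is linear in $d_{\ov W}(\ov x,\ov y)$, by Lemma~\ref{lem:lift}(3). If $\ov U\pnest\ov W$ has a large projection, add its lift $U$ to the configuration. Then $d_U(x,y)$ is large, so $U\nest W_i$ for some $i$.
\item\textbf{Partial realisation.} A pairwise orthogonal family has at most $\delta$ elements: otherwise $\delta+1$ of them would lift, contradicting \cite[Lemma 2.1]{HHS2}. Lift the family to pairwise orthogonal domains $U_i$, and realise lifts of the given coordinates by a point $x\in\bigcap P_{U_i}$. Since $x$ faces each $U_i$, the point $\ov x$ is as required.
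\item\textbf{Uniqueness.} Choose representatives $x,y$ minimising $\Lambda^\infty(x,y)$. By Lemma~\ref{lem:move}, $d_v(x,y)\le d_v(x,\gamma y)+C+3E$ for all $v\in V$ and $\gamma\in\Gamma_v$. With (R6), this shows that $(x,y)$ is $2R$-reduced. So, for every $U$, the distance between the images of $x$ and $y$ in $\C U/N_U$ is $d_U(x,y)$ up to a bounded error. If $d_U(x,y)>2E$, then for each $v\trans U$ one of $x,y$ is within $E$ of $P_U$ in $\C v$, and so both points face $U$. Thus a bound on all $d_{\ov U}(\ov x,\ov y)$ bounds all $d_U(x,y)$, and hence $d(x,y)$.\qedhere
\end{itemize}
\end{proof}

\section{New hierarchical structures on mapping class groups}\label{sec:structure}
We return to the group $G$ and the peripheral family $\Q$ from the Introduction. Here we add a domain for each non-annular member of $\Q$, as \cite{asdim} does at the top level, and we change the annular coordinates. The words \emph{bounded} and \emph{near} refer to constants depending only on $G$ and $\Q$, and also on $D$ when $D$-twistings are involved.

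\subsection{Background}
Let $\fS_0$ be the standard HHG structure \cite[Section 11]{HHS2}, with curve graphs $\C^0W$, projections $\pi^0_W$, and distances $d^0_W$. Since $G$ acts freely on itself, we can take the projections of points to be single-valued and equivariant. We identify curves with annuli. Although $\fS_0$ contains disconnected subsurfaces, subsurfaces are connected unless we say otherwise. A multicurve \emph{cuts} $W$ if it has nonempty projection to $W$. We write $W\perp\sigma$ if $W$ is orthogonal to every component of the multicurve $\sigma$.

Index the non-annular members of $\Q$ as $Q_v$, for $v\in\A$, and let $Y_v$ be the support of $Q_v$. If $u$ is a multicurve or an element of $\fS_0\sqcup\A$, let $u_0$ be a fixed representative of its orbit, and put
\[\Pi_u=\{x\in G:xu_0=u\}.\]
Then $g\Pi_u=\Pi_{gu}$. If a tuple of such objects ranges over finitely many orbits, then some point is near all the corresponding sets $\Pi_u$. Moreover $\Pi_W$ lies near $\Pi_{\partial W}$, and $\Pi_v$ lies near $\Pi_{Y_v}$.

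We use the bounded geodesic image theorem, the distance formulas \cite{MM}, and the Behrstock inequality \cite{Beh}. We also use the following facts, for which see \cite[Sections 2 and 3]{BKMM}.
\begin{enumerate}[label=(S\arabic*)]
\item A point $x$ is near $\Pi_\alpha$ if and only if $d^0_W(x,\alpha)$ is bounded over all $W$ cut by the multicurve $\alpha$. Every $x$ has a \emph{gate} $x'\in\Pi_\alpha$, with $d^0_W(x,x')$ bounded over all $W$ not cut by $\alpha$.
\item Let $x$ be a point, or a multicurve cutting $W$. If a curve $a$ of $\pi^0_W(x)$ cuts $U\pnest W$, then $d^0_U(x,a)$ is defined and bounded.
\end{enumerate}

\begin{lemma}\label{lem:cc}
Let $v\in\A$, $Y=Y_v$, and $A_v=\pi^0_Y(\Pi_v)$. The group $\Stab(v)$ is virtually generated by $Q_v$ and by elements supported off $Y$. The set $A_v$ is quasiconvex, and is a finite union of $Q_v$-orbits. For $U\pnest Y$, the set $\pi^0_U(\Pi_v)$ is bounded. If $w\ne v$ and $Y_w=Y$, the closest point projection of $A_w$ to $A_v$ is bounded.
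\end{lemma}
\begin{proof}
The group $Q_v$ acts cocompactly on the weak hull of its limit set in the Teichm\"uller space of $Y$ \cite{KL}. So its image in the mapping class group of $Y$ has finite index in the image of $\Stab(v)$. This gives the first two claims. The third follows because $Q_v$-orbits have bounded projections to proper subsurfaces of $Y$ \cite{KL,DT}, and elements supported off $Y$ fix every curve in $Y$.

If the projection in the last claim is large, there are $x,y\in\Pi_v$ and $x',y'\in\Pi_w$ with $d^0_Y(x,x')$ and $d^0_Y(y,y')$ bounded, and $d^0_Y(x,y)$ large. For each $U\pnest Y$, bounded geodesic image bounds one of $d^0_U(x,x')$ and $d^0_U(y,y')$, and so both are bounded. Thus $x'$ is near $x$, up to an element supported off $Y$. This leaves finitely many orbits of pairs $(v,w)$. For each of them the projection is bounded, since the limit sets are disjoint.
\end{proof}

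\subsection{Twisting functions}
For a curve $c$, let $\tw_c(x,y)$ be the algebraic intersection number of the arcs $\pi^0_c(x)$ and $\pi^0_c(y)$ \cite[Section 2.4]{MM}. This is a quasicocycle, and $|\tw_c|-d^0_c$ is bounded. If $T_c$ is the Dehn twist, then $\tw_c(x,T_c^kx)-k$ is bounded, for a suitable sign convention. The family $(\tw_c)$ is \emph{sign-equivariant}: it is preserved by orientation-preserving elements and negated by the others.

For multicurves $\sigma,\alpha$, put
\[O_\sigma(\alpha)=\{x\in G: d^0_W(x,\alpha)\le r_0\text{ for all }W\perp\sigma\text{ cut by }\alpha\}.\]
If $\alpha$ crosses a curve $c$, let $O^+_c(\alpha)=\{x\in O_c(\alpha):d^0_c(x,\alpha)\le r_0\}$. The constant $r_0$ is chosen to exceed the finitely many bounds on standard projections used below. It depends only on $G$ and $\Q$.

\begin{defn}
Let $c$ be a component of $\sigma$. A \emph{$D$-twisting} for $(\sigma,c)$ is a quasicocycle $t$ on $G$, of defect at most $D$, such that:
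\begin{enumerate}[label=(T\arabic*)]
\item $t(x,y)=\tw_c(x,y)$ if $d^0_W(x,y)\le r_0$ for all $W\perp\sigma$;
\item $|t-\tw_c|\le D$ on $O_\sigma(\alpha)\times O_\sigma(\alpha)$, for every multicurve $\alpha$ crossing $c$.
\end{enumerate}
\end{defn}

For example, $\tw_c$ is a twisting. A $D$-twisting for $(\sigma,c)$ is also one for $(c,c)$. By (T1) it is coarsely Lipschitz, and by (T2) it is bounded on each $O^+_c(\alpha)$.

\begin{lemma}\label{lem:twist}
Let $t$ be a $D$-twisting for $(c,c)$. Then $t(x,y)$ is bounded in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x,y\in\Pi_\alpha$, where $\alpha$ crosses $c$;
\item $U\trans c$, $d^0_U(x,c)>r_0$, and $y\in\Pi_{\partial U}$;
\item $c\pnest U$, and a geodesic from $\pi^0_U(x)$ to $\pi^0_U(y)$ avoids the $r_0$-ball around $c$;
\item $c\pnest Y_v$ and $x,y\in\Pi_v$.
\end{enumerate}
Moreover, for every curve $b$, every $x\in\Pi_b$, and every $k\in\Z$,
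\begin{equation}\label{eq:twist}
|t(x,T_b^kx)-\tw_c(x,T_b^kx)|\le D.
\end{equation}
\end{lemma}
\begin{proof}
In each case we find $\alpha$ with $x,y\in O^+_c(\alpha)$. Below, $W$ is cut by $\alpha$ and is equal or orthogonal to $c$. Case (a) is (S1).

(b) Take $\alpha=\partial U$. Since $c$ cuts $U$ but not $W$, we have $W\trans U$. As $\partial W$ does not cross $c$, the distance $d^0_U(x,\partial W)$ is large. The Behrstock inequality bounds $d^0_W(x,\alpha)$.

(c) Take $\alpha=\partial U\cup\pi^0_U(x)$. If $W\trans U$, argue as in (b). Otherwise $W\pnest U$, and we use (S2) and bounded geodesic image.

(d) Choose $z\in\Pi_v$ such that $\pi^0_{Y_v}(z)$ crosses $c$, and take $\alpha=\partial Y_v\cup\pi^0_{Y_v}(z)$. If $\partial Y_v$ cuts $W$, use (S1). Otherwise $W\pnest Y_v$, and we use (S2) and Lemma~\ref{lem:cc}.

Inequality \eqref{eq:twist} follows from (T1) if $b=c$, and from (T2) with $\alpha=b$ if $b$ crosses $c$. Otherwise, the gate of $x$ in $\Pi_c$ is near $\Pi_{b\cup c}$. It is therefore near $\Pi_\alpha$, for some curve $\alpha$ which crosses $c$ and is disjoint from $b$. Then $x$ lies in the $T_b$-invariant set $O_c(\alpha)$, and (T2) applies.
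\end{proof}

\subsection{The structure}
Suppose we are given a $D$-twisting $t_c$ for $(c,c)$, for each curve $c$. Let $\fS=\fS_0\sqcup\A$. The \emph{support} of $v\in\A$ is $Y_v$, and an element of $\fS_0$ is its own support. Each $v\in\A$ is $\nest$-minimal, and is nested in $W\in\fS_0$ when $Y_v\nest W$. Two domains are orthogonal when their supports are. The coordinate spaces are as follows.
\begin{itemize}
\item For disconnected $W$, the space $\C W$ is a point.
\item For connected non-annular $W$, the space $\C W$ is $\C^0W$ with a cone vertex $v$ joined to $A_v$, for each $v$ with $Y_v=W$. Here $\pi_W=\pi^0_W$.
\item For $v\in\A$, the graph $\C v$ has vertex set $A_v$, with edges between vertices within a fixed large distance in $\C^0Y_v$. The map $\pi_v$ is $\pi^0_{Y_v}$ followed by closest point projection, with equivariant choices.
\item For a curve $c$, the vertices of $\C c$ are the functions $\pi_c(x)=t_c(x,\cdot)$. Two are adjacent when $|t_c(x,y)|$ is at most a fixed constant, large in terms of $D$.
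\end{itemize}
Set $\rho^u_w=\pi_w(\Pi_u)$ whenever $u\trans w$ or $u\pnest w$. Let $V$ consist of $\A$ and of the annuli supporting members of $\Q$, so that $\Q=\{Q_v\}_{v\in V}$.

\begin{prop}\label{prop:structure}
This is a HHS structure on $G$, with constants depending only on $G,\Q,D$. Every element of $G$ which preserves or negates the family $(t_c)$ acts on it by automorphisms. If $E$ is large in terms of $G,\Q,D$, then \textup{(F2)} holds with $Q_v$ in place of $\Gamma_v$.
\end{prop}
\begin{proof}
The claim about automorphisms is clear. The axioms on the relations, including containers, follow from those of $\fS_0$ by passing to supports.

By \cite[Proposition 2.6]{KR}, each cone-off $\C W$ is hyperbolic, and geodesics of $\C^0W$ are Hausdorff close in $\C W$ to geodesics. The graph $\C v$ is quasi-isometric to $A_v$. The function $t_c(1,\cdot)$ has coarsely dense image by \eqref{eq:twist}, so it induces a quasi-isometry $\C c\to\R$, as in \cite[Lemma 4.15]{ABO}. All projections are coarsely Lipschitz and coarsely onto. Every non-annular coordinate is a coarsely Lipschitz function of the standard coordinate on its support.

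Below, $U$ and $W$ denote the supports of domains $u$ and $w$. Estimates in one-point coordinate spaces are vacuous, and we omit them.

\medskip\noindent\textbf{Step 1: relative projections and bounded geodesic image.}
If $\partial U$ cuts $W$, then $\rho^u_w$ is bounded by (S1) or Lemma~\ref{lem:twist}(a). Otherwise $u\in\A$ and $W\nest U$. If $w=U$, then $\rho^u_w=A_u$ has been coned off. The remaining cases are Lemma~\ref{lem:cc} and Lemma~\ref{lem:twist}(d).

For $u\pnest W$, let $B_u=\pi^0_W(\Pi_u)$. This is $A_u$ if $U=W$, and is near $\partial U$ otherwise. We have:
\begin{equation}\label{eq:bgi}
\text{if a geodesic }[\pi^0_W(x),\pi^0_W(y)]\text{ stays far from }B_u,\text{ then }d_u(x,y)\text{ is bounded.}
\end{equation}
This is quasiconvexity if $U=W$, Lemma~\ref{lem:twist}(c) if $u$ is an annulus, and the usual theorem otherwise. The axiom in $\C W$ follows by \cite{KR}.

\medskip\noindent\textbf{Step 2: consistency.}
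There are finitely many orbits of nested pairs, which gives the second consistency inequality. For the first, let $u\trans w$.

If the supports are nested, then up to symmetry $w\in\A$ and $u\pnest W$. Suppose $d_w(x,\rho^u_w)$ is large. Then the geodesic from $\pi^0_W(x)$ to its closest point on $A_w$ stays far from $B_u$, and \eqref{eq:bgi} bounds $d_u(x,\rho^w_u)$.

If the supports are transverse and neither is an annulus, use the Behrstock inequality. If exactly one is an annulus, use Lemma~\ref{lem:twist}(b). Finally, let $b,c$ be crossing curves. If $x\in O^+_b(c)$, then $d_b(x,\rho^c_b)$ is bounded. Otherwise $d^0_Z(x,c)>r_0$ for some $Z$ equal or orthogonal to $b$. Since $c$ crosses $b$, we have $Z\trans c$. By Lemma~\ref{lem:twist}(b), $\pi_c(x)$ is near $\pi_c(\Pi_{\partial Z})$. This set is near $\rho^b_c$, because $\partial Z\cup b$ is a multicurve.

\medskip\noindent\textbf{Step 3: a strong form of bounded geodesic image.}
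Regard the vertices of $\C W$ as domains nested in $W$. We claim that, if no vertex of a geodesic $a_0,\dots,a_n$ in $\C W$ is equal or orthogonal to $u\pnest W$, then $d_u(\rho^{a_0}_u,\rho^{a_n}_u)$ is bounded.

Indeed, all the sets $\rho^{a_i}_u$ are defined. Consecutive ones are near each other, because there are finitely many orbits of edges. Apart from a subsegment of bounded length, the geodesic consists of at most two segments which are far from $\rho^u_W$. Points of $\Pi_{a_i}$ project near $a_i$ in $\C W$, so Step 1 applies to these two segments.

\medskip\noindent\textbf{Step 4: large links.}
For disconnected $W$, use its components. For connected non-annular $W$, let $a_0,\dots,a_n$ be a geodesic in $\C W$ from $\pi_W(x)$ to $\pi_W(y)$. Let $x',y'$ be the gates of $x,y$ in $\Pi_{\partial W}$. List the $a_i$, and the boundedly many curves $b\pnest W$ such that $x'$ or $y'$ is near $\Pi_b$. For each listed curve, also list the non-pants components of its complement in $W$. The length of the list is linear in $n+1$.

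Suppose $u\pnest W$ is nested in no listed domain. Then Step 3 applies, so by symmetry it suffices to bound $d_u(x,\rho^{a_0}_u)$. This is clear if $U=W$, and follows from (S2) for the other non-annular $u$.

For an annulus $u=c$, we show that $x\in O^+_c(\partial W\cup a_0)$. Let $Z$ be equal or orthogonal to $c$, and cut by this multicurve. If $Z\pnest W$, use (S2). Otherwise $Z\trans W$; suppose for a contradiction that $d^0_Z(x,\partial W)$ is large. Let $b$ be a curve of $\pi^0_W(\partial Z)$. It does not cross $c$, since $c$ crosses neither $\partial Z$ nor $\partial W$. Every $Z'\nest W$ cut by $b$ is transverse to $Z$, and $d^0_Z(x,\partial Z')$ is large. So $d^0_{Z'}(x,b)$ is bounded, by the Behrstock inequality and (S2). Every other subsurface cut by $b$ is cut by $\partial W$. By (S1), $x'$ is near $\Pi_b$. Thus $b$ is listed and $c$ is nested in a listed domain, a contradiction.

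\medskip\noindent\textbf{Step 5: partial realisation.}
There are finitely many orbits of pairwise orthogonal families $\{u_i\}$, so some point is near every $\Pi_{u_i}$. Suppose $u_i$ has connected non-annular support. The elements supported there which fix $u_i$ act coboundedly on $\C u_i$. They fix each $u_j$, and act trivially on the other non-annular $\C u_j$. Use them to realise the non-annular coordinates. Then realise the annular ones by Dehn twists. By \eqref{eq:twist}, a power of one of these twists changes the other annular coordinates by a bounded amount.

\medskip\noindent\textbf{Step 6: uniqueness.}
We prove slightly more. Suppose that, for each subsurface $U$, either $d^0_U(x,y)\le r$, or $d_u(x,y)\le r$ for all $u$ with support $U$. We claim that $d(x,y)$ is bounded in terms of $r$.

Let $U$ be non-annular and of the second kind. Consider a geodesic in $\C U$ between the projections of $x$ and $y$. By Step 3, the two neighbours of a cone vertex $v$ on it are near $\pi_v(x)$ and $\pi_v(y)$. So $d^0_U(x,y)$ is bounded in terms of $r$.

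By the distance formula for the pants graph, $y$ can now be reached from $x$ in a number of steps bounded in terms of $r$. Each step is either a generator, or has the form $z\mapsto T_b^kz$ with $z\in\Pi_b$. By (T1) and \eqref{eq:twist}, $|t_c(x,y)-\tw_c(x,y)|$ is bounded in terms of $r$, for every $c$. So all standard coordinates are controlled, and the claim follows.

\medskip\noindent\textbf{Step 7: fixed points.}
Let $W$ be connected and non-annular, let $x\in P_W$, and let $x'\in\Pi_{\partial W}$ be its gate from (S1). Step 6 applies to $x,x'$, using the second alternative for the subsurfaces cut by $\partial W$. So $x$ is near $\Pi_{\partial W}$, and hence near $\Pi_a$ for $a=\pi_W(x)$. Thus, if $x,y\in P_W$ and $d_v(x,y)$ is large for some $v\pnest W$ in $V$, Step 3 provides a vertex on a geodesic $[\pi_W(x),\pi_W(y)]$ which is equal or orthogonal to $v$. This vertex is fixed by $Q_v$.
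\end{proof}

\section{Quotients of mapping class groups}\label{sec:mcg}
Fix a filling $(\Gamma_v)_{v\in V}$ of $\Q$, and let $N$ be the group it generates. By \cite[Section 5]{BBF}, $G$ has a finite-index normal subgroup which moves every connected subsurface either to itself or to a transverse one. Its orbits colour $V$ as in (R4).

\subsection{Invariant twistings}
We first explain how to apply Lemma~\ref{lem:psi}. Each $Q_v$ acts properly and coboundedly on $\C v$. Given a homogeneous quasimorphism $\tau$ on $Q_v$, set
\begin{equation}\label{eq:sv}
s_v(a,b)=\text{the average of }\tau\text{ over }\{q\in Q_v:d(qa,b)\text{ is minimal}\}.
\end{equation}
Since $\tau$ is conjugacy invariant, $|\tau(q)|$ is at most linear in $d(a,qa)+1$, uniformly in $a$. It follows that $s_v$ is a quasicocycle, that $|s_v(a,b)|$ is at most linear in $d(a,b)$, and that $s_v(a,qa)-\tau(q)$ is bounded.

For a multicurve $\sigma$, let $V_\sigma=\{v\in V:v\perp\sigma\}$ and $N_\sigma^\perp=\langle\Gamma_v:v\in V_\sigma\rangle$.

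\begin{prop}\label{prop:twistings}
There is $D=D(G,\Q)$ such that every deep filling admits a sign-equivariant family of $D$-twistings $t_{\sigma,c}$, one for each pair $c\in\sigma$, with $t_{\sigma,c}(nx,y)=t_{\sigma,c}(x,y)$ for all $n\in N^\perp_\sigma$.
\end{prop}
\begin{proof}
We use downward induction on the number of components of $\sigma$. If $\sigma$ is a pants decomposition then $V_\sigma$ is empty, and we take $\tw_c$. Suppose we have $D'$-twistings for all multicurves with one more component than $\sigma$, where $D'$ is independent of the filling. It suffices to treat one pair $(\sigma,c)$ in each orbit, sign-equivariantly under its stabiliser $H$.

Apply Proposition~\ref{prop:structure} with $t_b=t_{\sigma\cup b,b}$ for $b\perp\sigma$, and $t_b=\tw_b$ for the other curves. The group $H$ acts on the resulting structure. Choose $E$, depending only on $D'$, such that $V_\sigma$ satisfies (R1)--(R3), and such that for every $v\in V_\sigma$:
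\begin{enumerate}[label=(\roman*)]
\item if $d^0_W(x,y)\le r_0$ for all $W\perp\sigma$, then $d_v(x,y)\le E$;
\item if a multicurve $\alpha$ cuts the support of $v$, then $\diam\pi_v(O_\sigma(\alpha))\le E$.
\end{enumerate}
For $v\in\A$, these follow from the Lipschitz property. For an annulus $v=b$, they follow from (T1) and (T2) for $(\sigma\cup b,b)$, since $O_\sigma(\alpha)\subseteq O_{\sigma\cup b}(\alpha)$.

If $v,b\in V_\sigma$ are orthogonal and $b$ is an annulus, then $\Gamma_v\le N^\perp_{\sigma\cup b}$ acts trivially on $\C b$. The rest of (R5) holds because the supports are disjoint. For any given $L$, (R6) holds for deep fillings. This is by properness and coboundedness when $v\in\A$, and by \eqref{eq:twist} for annuli. The depth needed depends only on $L$ and $D'$. So $V_\sigma$ is a rotation system for the action of $H$ on $G$.

Let $\tau_c(g)=\lim_k\tw_c(x,g^kx)/k$. This is a homogeneous quasimorphism on the orientation-preserving stabiliser of $c$, and $\tau_c(g)-\tw_c(x,gx)$ is bounded uniformly in $x$. It vanishes on elements that fix a multicurve crossing $c$, and so on $Q_v$ for annular $v\in V_\sigma$. Define $s_v$ from $\tau_c$ by \eqref{eq:sv}. The constants are independent of the filling, because $s_v=0$ for annuli, and the other $\C v$ do not depend on it. Let $\psi$ be given by Lemma~\ref{lem:psi}. Then $\phi=\tw_c-\psi$ satisfies the hypotheses of Proposition~\ref{prop:descend}, with a constant depending only on $D'$. Let $t_{\sigma,c}=\Phi$.

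Invariance and sign-equivariance are Proposition~\ref{prop:descend}(1). In the situation of (i), we have $\Phi=\phi=\tw_c$, which is (T1). For (T2), let $\alpha$ cross $c$. Let $K$ be generated by the $\Gamma_v$ such that $v\in V_\sigma$ and $\alpha$ does not cut the support of $v$. For these $v$, the group $Q_v$ fixes $\alpha$, so $s_v=0$. By (ii), $\psi$ therefore vanishes on $O=O_\sigma(\alpha)$. The group $K$ preserves $O$, and $\tau_c$ vanishes on $K$. So (ii) and Proposition~\ref{prop:descend}(3) give (T2).

The induction has finitely many stages, so one constant $D$ and one depth suffice.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:structure} to $t_c=t_{c,c}$. This gives a HHG structure on $G$ whose constants are independent of the filling, and (F2) holds with a uniform $E$. If $v\perp c$, then $\Gamma_v\le N_c^\perp$ acts trivially on $\C c$. The rest of (F1) and (R5) follows by looking at supports. As above, (R6) holds with any prescribed $L$ for deep fillings. Finally, $\C v/\Gamma_v$ is quasi-isometric to $Q_v/\Gamma_v$. If these groups are hyperbolic, Theorem~\ref{thm:fill} shows that $\ov G$ is a HHG.

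By Lemma~\ref{lem:lift}(1), an element of $Q_v\cap N$ has the form $\gamma k$, where $\gamma\in\Gamma_v$ and $k$ is a product of elements of groups $\Gamma_w$ with $w\perp v$. Then $k\in Q_v$ acts trivially on $\C v$, so it has finite order. It is a power of a Dehn twist if $v$ is an annulus, and is supported off $Y_v$ otherwise. In both cases $k=1$. So $Q_v/\Gamma_v$ embeds.

For $g\in B^{-1}B$, the distances $d_v(1,g)$ are bounded independently of the filling. So $(1,g)$ is reduced for deep fillings. If also $g\in N$, Theorem~\ref{thm:rigid} gives $g\in B_1(1)=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Pullbacks of bounded classes are bounded. For the converse, we may assume that the kernel is $\Z$, since boundedness can be checked on each cyclic factor. By \cite[Proposition 2.9]{FMS}, a central extension with kernel $\Z$ is bounded exactly when it has a real quasimorphism which is the identity on $\Z$. This quasimorphism can be taken homogeneous.

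Let $\widetilde G$ be the pullback to $G$. Then $N$ lifts isomorphically to a normal subgroup of $\widetilde G$, still denoted $N$, and the given extension is $\widetilde G/N$. Let $\widetilde Q_v$ be the preimage of $Q_v$. The hypotheses give homogeneous quasimorphisms $\chi$ on $\widetilde G$ and $\chi_v$ on $\widetilde Q_v$, all equal to the identity on $\Z$, with $\chi_v(\Gamma_v)=0$.

If $g,q\in\widetilde G$ satisfy $gqg^{-1}=qk$ with $k\in\Z$, then applying $\chi$ shows that $k=0$. So lifts of elements centralising $Q_v$ centralise $\widetilde Q_v$. Since $\Stab(v)$ is virtually generated by $Q_v$ and its centraliser, the $\Stab(v)$-orbit of $\chi_v$ is finite. After averaging, we may assume that the family $(\chi_v)$ is invariant.

Now $\chi-\chi_v$ descends to a homogeneous quasimorphism on $Q_v$. Use it in \eqref{eq:sv}, and let $\psi$ be given by Lemma~\ref{lem:psi} for the rotation system in the previous proof. Pull that system and $\psi$ back to $X=H=\widetilde G$, using the lifted groups $\Gamma_v$; this does not change $E,m,L$. The invariant quasicocycle $\phi(x,y)=\chi(x^{-1}y)-\psi(x,y)$ satisfies the hypotheses of Proposition~\ref{prop:descend}. By item (1) there, $g\mapsto\Phi(1,g)$ is a quasimorphism on $\widetilde G/N$. By item (2), it is the identity on $\Z$.
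\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
After passing to a common power, each $\langle g_i\rangle$ is convex cocompact on a subsurface. Group the conjugates of the $g_i$ into classes, according to their support and their pair of fixed points. Distinct pairs with the same support are disjoint. Each class is finite, since the centraliser of a member has finite index in the stabiliser of the class. By coherence, the cyclic groups generated by the members of a class intersect in an infinite group $Q$. These groups form a peripheral family.

Choose $M_0$ such that the $M_0$-th power of every member of a class lies in the corresponding $Q$. If $M$ is a large multiple of $M_0$, then the conjugates of the $g_i^{k_iM}$ generate a deep filling, and every $Q/\Gamma_Q$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
A power of each element of $B$ is a product of commuting partial pseudo-Anosovs and powers of Dehn twists. If $f$ is pseudo-Anosov on $Y$, the numbers $\tau_c(f)$ for $c\subseteq\partial Y$ are sums of fractional Dehn twist coefficients, so they are rational \cite{HKM}. After taking a further power and splitting off boundary twists, we may assume that they vanish.

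Two pseudo-Anosovs on $Y$ with the same fixed points have powers which differ by a boundary multitwist. If every $\tau_c$ vanishes on both, this multitwist is trivial. So all the factors together form a coherent collection. Apply Corollary~\ref{cor:cyclic} to it, with $M$ so large that $B$ embeds.
\end{proof}

\begin{rem}\label{rem:sharp}
Corollary~\ref{cor:cyclic} fails without coherence. Let $G$ be the mapping class group of a closed surface of genus at least $3$. Let $Y$ be a two-holed torus bounded by nonseparating curves $a,b$. Choose curves $c,c'$ which fill $Y$ and which each bound a one-holed torus. Then $f=T_cT_{c'}^{-1}T_aT_b^{-1}$ is pseudo-Anosov on $Y$, and acts trivially on homology. A hyperelliptic involution preserving $Y$ fixes $c,c'$ and swaps $a,b$. So $T_a^{2n}=T_b^{2n}$ in $G/\ncl{f^n}$, for every $n\ne0$.

Homologous nonseparating curves are joined by a sequence of bounding pairs \cite{Put}, which can be subdivided into pairs of genus one. So the image $\xi_e$ of $T_e^{2n}$ in the quotient depends only on the homology class of the nonseparating curve $e$. In particular, $\xi_e$ and $\xi_{e'}$ commute when $e,e'$ have algebraic intersection number zero.

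Let $h\in G$ act by a hyperbolic matrix on a rank two isotropic summand of homology containing $[e]$. Then $\xi_e$ and the image of $h$ generate a metabelian group. It is not virtually abelian, as one sees from its action on homology. By the Tits alternative \cite{DHS}, $G/\ncl{f^n}$ is not a HHG.
\end{rem}

Our results do not decide what happens when one kills a power of an element with disconnected support, without killing powers of its components. Since the obstruction above uses genus, we ask:

\begin{question}
If $S$ is a punctured sphere, is the quotient of $G$ by suitable powers of any finitely many elements virtually a HHG?
\end{question}

\begin{thebibliography}{BKMM12}
\bibitem[ABO19]{ABO} C. Abbott, S. Balasubramanya, D. Osin, \emph{Hyperbolic structures on groups}, Algebr. Geom. Topol. 19 (2019).
\bibitem[ABM$^+$25]{random} C. Abbott, D. Berlyne, G. Mangioni, T. Ng, A. Rasmussen, \emph{Random quotients preserve acylindrical and hierarchical hyperbolicity}, arXiv:2507.16677.
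\bibitem[Beh06]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).
\bibitem[BHMS24]{BHMS} J. Behrstock, M. Hagen, A. Martin, A. Sisto, \emph{A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups}, J. Topol. 17 (2024).
\bibitem[BHS17]{asdim} J. Behrstock, M. Hagen, A. Sisto, \emph{Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups}, Proc. Lond. Math. Soc. 114 (2017).
\bibitem[BHS19]{HHS2} J. Behrstock, M. Hagen, A. Sisto, \emph{Hierarchically hyperbolic spaces II: Combination theorems and the distance formula}, Pacific J. Math. 299 (2019).
\bibitem[BKMM12]{BKMM} J. Behrstock, B. Kleiner, Y. Minsky, L. Mosher, \emph{Geometry and rigidity of mapping class groups}, Geom. Topol. 16 (2012).
\bibitem[BBF15]{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).
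\bibitem[BBFS20]{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. 65 (2020).
\bibitem[CM22]{CM} M. Clay, J. Mangahas, \emph{Hyperbolic quotients of projection complexes}, Groups Geom. Dyn. 16 (2022).
\bibitem[CMM21]{CMM} M. Clay, J. Mangahas, D. Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. 157 (2021).
\bibitem[Dah18]{Dah} F. Dahmani, \emph{The normal closure of big Dehn twists and plate spinning with rotating families}, Geom. Topol. 22 (2018).
\bibitem[DGO17]{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).
\bibitem[DHS21]{DHSfill} F. Dahmani, M. Hagen, A. Sisto, \emph{Dehn filling Dehn twists}, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021).
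\bibitem[DHS20]{DHS} M. Durham, M. Hagen, A. Sisto, \emph{Correction to the article Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. 24 (2020).
\bibitem[DT15]{DT} M. Durham, S. Taylor, \emph{Convex cocompactness and stability in mapping class groups}, Algebr. Geom. Topol. 15 (2015).
\bibitem[EF97]{EF} D. Epstein, K. Fujiwara, \emph{The second bounded cohomology of word-hyperbolic groups}, Topology 36 (1997).
\bibitem[FMS25]{FMS} F. Fournier-Facio, G. Mangioni, A. Sisto, \emph{Bounded cohomology, quotient extensions, and hierarchical hyperbolicity}, arXiv:2505.20462.
\bibitem[GM08]{GM} D. Groves, J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).
\bibitem[HRSS25]{HRSS} M. Hagen, J. Russell, A. Sisto, D. Spriano, \emph{Equivariant hierarchically hyperbolic structures for 3-manifold groups via quasimorphisms}, Ann. Inst. Fourier 75 (2025).
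\bibitem[HKM07]{HKM} K. Honda, W. Kazez, G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).
\bibitem[HO13]{HO} M. Hull, D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).
\bibitem[KR14]{KR} I. Kapovich, K. Rafi, \emph{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. 8 (2014).
\bibitem[KL08]{KL} A. Kent, C. Leininger, \emph{Shadows of mapping class groups: capturing convex cocompactness}, Geom. Funct. Anal. 18 (2008).
\bibitem[Man24]{Man} G. Mangioni, \emph{Short hierarchically hyperbolic groups I: uncountably many coarse median structures}, arXiv:2410.09232.
\bibitem[MS25]{MS1} G. Mangioni, A. Sisto, \emph{Rigidity of mapping class groups mod powers of twists}, Proc. Roy. Soc. Edinburgh Sect. A (2025).
\bibitem[MS26]{MS2} G. Mangioni, A. Sisto, \emph{Short hierarchically hyperbolic groups II: Quotients and the Hopf property for Artin groups}, Adv. Math. 486 (2026).
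\bibitem[MM00]{MM} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000).
\bibitem[NR97]{NR} W. Neumann, L. Reeves, \emph{Central extensions of word hyperbolic groups}, Ann. of Math. 145 (1997).
\bibitem[Osi07]{Osin} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).
\bibitem[Put08]{Put} A. Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008).
\bibitem[Tao25]{Tao} B. Tao, \emph{An extension theorem for quasimorphisms}, arXiv:2511.21306.
\end{thebibliography}
\end{document}
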